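# Lie–Poisson reduction of the n-body problem by the proper Galilean group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dullin showed that the $n$-body problem in $\mathbb R^d$, reduced by the Galilean group *including reflections*, is a Lie–Poisson system on $\mathfrak{sp}(2n-2)^*$. We determine, for all $n$ and $d$, what remains true for the proper Galilean group. A finite-dimensional Lie–Poisson reduction exists exactly when $d\le2$ or $d\ge2n-2$. Outside this range, a minimal set of basic invariants carries a Poisson structure in exactly one case, four bodies in $\mathbb R^4$. The spatial three-body problem has 14 basic invariants, but the smallest Poisson manifold containing it has dimension 15. We also prove, for every $n$ and all positive masses, that the Newtonian energy attains its minimum on each positive definite coadjoint orbit. This extends a three-body theorem of Albouy and Dullin.

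## 1. Known and new results

Put $m=n-1$. Let $W$ be the $2m$-dimensional space spanned by the formal differences $q_i-q_j$ and $v_i-v_j$ of positions and velocities. Its symplectic form is induced by $\omega(q_i,v_j)=\delta_{ij}/m_i$, where the $m_i>0$ are the masses. After reduction by translations and boosts, the phase space is
$$P=\operatorname{Hom}(W,\mathbb R^d),\qquad \{x_i(a),x_j(b)\}=\delta_{ij}\,\omega(a,b).$$

### Previous work

Dullin's main theorem [5] says that the $O(d)$-invariants $G(a,b)=x(a)\cdot x(b)$ span the Lie algebra $\mathfrak{sp}(2n-2)$; see also [1, 10]. Thus $P/O(d)$ is a Poisson subspace of $\mathfrak{sp}(2n-2)^*$. Dullin and Montgomery [6] describe the $O(d)$-reduced spaces as closures of coadjoint orbits. They also show that the $SO(3)$-reduced space at nonzero angular momentum is a smooth branched double cover of such a closure.

The functions $G(a,b)$ cannot tell a state from its mirror image. The proper quotient
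$$X=P/SO(d)$$
needs determinants as well [5, 10]. As Dullin notes, for non-quadratic invariants the Jacobi identity may fail away from the variety of syzygies. Such failure has been proved for particular circle actions on $\mathbb R^6$ and cyclic group actions on $\mathbb R^4$, by Egilsson [7], Davis (see [12]) and McMillan [12]. I know of no result of this kind for $X$.

### New results

A *Poisson embedding* of $X$ in a Poisson manifold $M$ is a smooth $SO(d)$-invariant Poisson map from a neighbourhood of $0\in P$ to $M$, such that every invariant smooth germ at $0$ is a pullback. The embeddings constructed below are global and polynomial. The obstructions use only Taylor series at $0$.

For $3\le d\le 2n-3$, the minimal number of basic invariants is
$$N=(n-1)(2n-1)+\binom{2n-2}{d}.$$
Let $N_{\rm P}\in[N,\infty]$ be the least dimension of a Poisson manifold in which $X$ embeds.

**Theorem 1.** Let $n\ge2$ and $d\ge1$.

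**(a)** $X$ has a Poisson embedding in the dual of a finite-dimensional Lie algebra if and only if $d\le2$ or $d\ge2n-2$.

Now let $3\le d\le2n-3$.

**(b)** Every finite-dimensional Lie algebra of polynomial invariants containing Dullin's $\mathfrak{sp}(2n-2)$ is its direct sum with a space of Casimirs.

**(c)** If $(n,d)=(4,4)$, then $N_{\rm P}=N=36$.

**(d)** If $d=2n-3$, then $N+1\le N_{\rm P}\le N+n-2$. In particular, $N_{\rm P}=15$ for the spatial three-body problem.

**(e)** In all other cases, $N_{\rm P}\ge N+(n-2)(2n-1)$.

The "if" half of (a) is classical; the rest is new. I do not determine the exact value in (d) for $n\ge4$. Nor do I decide whether $N_{\rm P}$ is finite in (e), which is an instance of the open question recorded in [8].

For odd $d$ there is a substitute for Dullin's reduction.

**Theorem 2.** Let $d=2k+1$ with $3\le d\le2n-3$. There are an explicit polynomial Poisson structure on $\mathfrak{sp}(2m)^*\times\mathbb R^{2m}\times\mathbb R^k$ and a polynomial Poisson map from $X$ to it. The map is an embedding on the open set where the angular momentum has rank $d-1$.

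In particular, for every $n\ge3$, the spatial problem with nonzero angular momentum embeds in $\mathbb R^{n(2n-1)}$ with a bracket of degree two.

The last theorem concerns the range $d\ge2n-2$. There the angular momentum has maximal rank $2m$ exactly when $G$ is positive definite. Write its nonzero eigenvalues as $\pm i\mu_j$ with $0<\mu_1\le\dots\le\mu_m$. The positive definite $G$ with a given $\mu$ form a coadjoint orbit $\mathcal O_\mu$.

**Theorem 3.** For every $n\ge2$, all positive masses and every $\mu$, the Newtonian energy attains its minimum on $\mathcal O_\mu$. The minimizers form a compact set of equilibria of the reduced flow. This set is Lyapunov stable, also under perturbations that change $\mu$.

Consequently, for $d\ge2n-2$, a nonempty open set of initial conditions gives motions that exist for all time, with mutual distances bounded above and bounded away from zero.

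The best previous result is the case $n=3$, due to Albouy and Dullin [2]. In that case they also show that the minimizers are isolated, which I do not claim for general $n$.

## 2. Invariants and their brackets

Fix a symplectic basis $e_i,f_i$ of $W$, with $\omega(e_i,f_i)=1$ and torus weights $\varepsilon_i,-\varepsilon_i$. Put $W_i=\langle e_i,f_i\rangle$ and $\varpi=\sum e_i\wedge f_i$.

We also regard $x$ as a $2m\times d$ matrix with rows $x_a^T$, and write $\Omega$ for the matrix of $\omega$. Then $G=xx^T$, and the angular momentum is, up to sign, $L=x^T\Omega^{-1}x$. Its entries Poisson-commute with all $SO(d)$-invariants.

We use the following standard facts.

* The algebra $A=\mathbb R[P]^{SO(d)}$ is generated by the $G(a,b)$ and the determinants $D(a_1\wedge\dots\wedge a_d)=\det(x(a_1),\dots,x(a_d))$. The $Sp(W)$-invariant polynomials on $P$ are the polynomials in $L$ (Weyl [14]).
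* Smooth invariants of a compact linear group are smooth functions of generators of the polynomial invariants (Schwarz [13]).
* An irreducible finite-dimensional $Sp(W)$-module has an invariant bilinear form, unique up to scale. The form is alternating exactly when $-1\in Sp(W)$ acts as $-1$, and in that case $\varepsilon_1$ is a weight.
* $\Lambda^dW$ is multiplicity-free. For $m\ge2$, a nontrivial irreducible module on which $-1$ acts trivially has dimension at least $\dim\Lambda^2_0W=(m-1)(2m+1)$. Here $\Lambda^2_0$ denotes the $\omega$-traceless part.

Let $\mathfrak s\cong\mathfrak{sp}(W)$ be the span of the $G(a,b)$. It acts on $A$ by Poisson brackets, through the action
$$G(a,b)\cdot c=\omega(a,c)\,b+\omega(b,c)\,a\qquad(c\in W).\tag{1}$$
Identify $E=\Lambda^dW$ with the span of the determinants.

The gradient of a determinant is its cofactor matrix, and cofactor matrices are multiplicative. So for $\alpha=a_1\wedge\dots\wedge a_d$ and $\alpha'=b_1\wedge\dots\wedge b_d$,
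$$\{D(\alpha),D(\alpha')\}=\beta(\alpha,\alpha'):=\frac{d}{d\tau}\Big|_{0}\det\big(G(a_i,b_j)+\tau\,\omega(a_i,b_j)\big).\tag{2}$$
This is a linear combination of minors of $G$ of size $d-1$.

Let $d\ge3$. Let $\hat A$ be the algebra of invariant formal power series, with maximal ideal $\mathfrak n$. All brackets lie in $\mathfrak n$. A reflection fixes $G$ and negates $D$, and the reflection-odd elements of $\mathfrak n^2$ have order at least $d+2$. Hence
$$\mathfrak n/\mathfrak n^2=\mathfrak s\ltimes E,\qquad E\text{ abelian}.\tag{3}$$
This space has dimension $N$.

## 3. Linear structures: proof of Theorem 1(a) and (b)

In the following cases a finite-dimensional Lie algebra generates $A$.

* For $d=1$, take the Heisenberg algebra of affine functions.
* For $d=2$, all generators are quadratic, and they span $\mathfrak u(m,m)$.
* For $d=2m$, the single determinant is central, which gives $\mathfrak s\oplus\mathbb R$.
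* For $d>2m$, take $\mathfrak s$.

In the rest of this section and in Section 4, assume $3\le d\le2m-1$.

**Lemma 4.** Let $\mathfrak h\subset A$ be a finite-dimensional graded Lie subalgebra containing $\mathfrak s$. Then $\mathfrak s$ acts trivially on every component $\mathfrak h_j$ of polynomial degree $j>2$.

*Proof.* Suppose not. Choose a nontrivial irreducible submodule $V\subset\mathfrak h_j$ with $j>2$ maximal. Since $2j-2>j$, all elements of $\{V,V\}\subset\mathfrak h_{2j-2}$ are $Sp(W)$-invariant.

First we show that $\{V,V\}\neq0$. Put $H_0=\frac12\operatorname{tr}(xx^T)\in\mathfrak s$. As $\mathfrak s$ is simple, some $v\in V$ has $v'=\{H_0,v\}\ne0$. Integration by parts gives
$$\int_P\{v,v'\}e^{-H_0}=\int_Pv'\{e^{-H_0},v\}=-\int_P(v')^2e^{-H_0}<0.$$

For each $x$, the pairing $(v,v')\mapsto\{v,v'\}(x)$ is an invariant alternating form on $V$. It is therefore zero or nondegenerate, and it is nonzero for some $x$. So $-1$ acts on $V$ as $-1$, and $V$ contains a vector $v\ne0$ of weight $\varepsilon_1$. Since $v$ is an $SO(d)$-invariant of odd degree, $d=2k+1$ is odd.

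Let $o_1,\dots,o_d$ be the standard basis of $\mathbb R^d$, and put $\Pi_i=\langle o_{2i-1},o_{2i}\rangle$. Define $x_0\in P$ by
$$x_0(e_i)=a_io_{2i-1},\quad x_0(f_i)=b_io_{2i}\quad(i\le k),\qquad x_0(W_i)=0\quad(i>k),$$
where the real numbers $a_i,b_i$ are nonzero.

Let $\sigma\in\{\pm1\}^m$ act by $\sigma_i$ on each $W_i$ and, simultaneously, by the rotation that is $\sigma_i$ on $\Pi_i$ for $i\le k$. This action fixes $x_0$ and multiplies $v$ by $\sigma_1$. Its characters on $P$ are $\sigma_l\sigma_i$ on $\operatorname{Hom}(W_l,\Pi_i)$ and $\sigma_l$ on $\operatorname{Hom}(W_l,\mathbb Ro_d)$.

So $dv(x_0)$ vanishes on all these summands except possibly $\operatorname{Hom}(W_1,\mathbb Ro_d)$. That summand is tangent to the $SO(d)$-orbit of $x_0$, through the rotations in the planes $\langle o_1,o_d\rangle$ and $\langle o_2,o_d\rangle$. Hence $dv(x_0)=0$. The form at $x_0$ is then degenerate, and therefore zero.

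The elements of $\{V,V\}$ are thus polynomials in $L$ that vanish on the $SO(d)$-orbits of all such $x_0$. On these orbits $L$ takes a dense set of values in $\mathfrak{so}(d)$. So $\{V,V\}=0$, a contradiction. ∎

Suppose $X$ embeds in the dual of a finite-dimensional Lie algebra. Take the Taylor series of the pulled-back linear functions and drop their constant terms. This gives a finite-dimensional Lie subalgebra $\mathfrak g\subset\mathfrak n$ that maps onto $\mathfrak n/\mathfrak n^2$.

Let $\mathfrak g_{\ge j}$ consist of its elements of order at least $j$. The lowest-order terms of elements of $\mathfrak g$ span a finite-dimensional graded Lie algebra containing $\mathfrak s$. By Lemma 4,
$$\{\mathfrak g,\mathfrak g_{\ge j}\}\subset\mathfrak g_{\ge j+1}\qquad(j\ge3).$$
So $\mathfrak g$ acts nilpotently on $\mathfrak g_{\ge3}$. But by (3), $\mathfrak g_{\ge3}$ maps onto $E$, on which $\mathfrak g$ acts through the surjection $\mathfrak g\to\mathfrak s$. That action is not nilpotent, because $0<d<2m$. This proves (a).

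For (b), write the given algebra as $\mathfrak s\oplus\mathfrak c$, where $\mathfrak c$ is the $\mathfrak s$-submodule of elements with zero quadratic part. By Lemma 4, applied to lowest-order nonconstant terms, all composition factors of $\mathfrak c$ are trivial. By complete reducibility, $\mathfrak c$ consists of $Sp(W)$-invariants. These are polynomials in $L$, so they commute with $A$. ∎

## 4. The lower bounds in Theorem 1(d) and (e)

### 4.1 Normal form

Complexify all vector spaces in this section. A Poisson embedding in $M$ gives a surjective Poisson homomorphism $\phi:B\to\hat A$, where $B$ is a power series ring in $\dim M$ variables. Let $I=\ker\phi$, and let $\mathfrak m$ be the maximal ideal of $B$. Since $\{\hat A,\hat A\}\subset\mathfrak n$, we have $\{B,B\}\subset\mathfrak m$. So every $I_j=I\cap\mathfrak m^j$ is a Poisson ideal.

As in [12], we start with a Levi decomposition. The Lie algebras $\phi^{-1}(\mathfrak s)/I_j$ are finite-dimensional, and the first one is $\mathfrak s$. By Levi's theorem, a section of $\mathfrak s$ into the $j$-th lifts to a section into the next. In the limit we obtain a Lie algebra lift $\mathfrak s\to B$.

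By complete reducibility at each finite level, we can likewise lift $E$ equivariantly into $B$, and lift $F=I/I_2$ equivariantly into $I$. By (3), these lifts are coordinates:
$$B=\mathbb C[[\mathfrak s\oplus E\oplus F]],\qquad F\subset I,\qquad\dim M=N+\dim F.$$
In these coordinates $\mathfrak s$ acts linearly. The resulting linear action of $Sp(W)$ preserves the bracket. For $\alpha,\alpha'\in E$ we have $\{\alpha,\alpha'\}-\beta(\alpha,\alpha')\in I$.

By the dimension bound in Section 2, the lower bounds follow from the next statement.

**Proposition 5.** If $d=2m-1$, then $F\ne0$. If $d\le2m-2$ and $(m,d)\ne(3,4)$, then the submodule $F_0\subset F$ fixed by $-1\in Sp(W)$ has a nontrivial irreducible summand.

### 4.2 The Jacobi identity at rank $d-2$

Split the symplectic basis into two sets, spanning $U$ and $U'$, with $\dim U=d-2$. Let $u$ be the wedge product of the basis of $U$.

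Let $R$ be a power series ring over $\mathbb C$. Let $G_0$ be a symmetric form on $W$ with values in the maximal ideal of $R$, such that
$$G_0(U',W)=0,\qquad\Delta:=\det(G_0|_U)\ne0.$$
Elements $f\in B$ can be evaluated at $y=(G_0,0,0)$. Their differentials $d_yf$ lie in $(\mathfrak s\oplus E\oplus F)\otimes R$.

*If $f\in I$, then $f(y)=0$ and $d_yf$ has no $\mathfrak s$-component.* To see this, restrict the identity $\phi(f)=0$ to matrices $x$ whose last column is zero. It shows that each homogeneous part of $f(G,0,0)$ vanishes on symmetric matrices of rank at most $d-1$, over any extension field. These include all $G_0+\tau\lambda\lambda^T$, and the matrices $\lambda\lambda^T$ span the symmetric matrices.

For $a\in\mathfrak s\oplus E\oplus F$ and $\gamma\in E$, put $[a,\gamma]=d_y\{a,\gamma\}$, and extend $R$-linearly. For $a\in\mathfrak s$ this is the action (1).

Every $\{a,\gamma\}$ vanishes at $y$: it lies in $E$, in $\beta+I$, or in $I$, and $\beta(G_0)=0$. Differentiating the Jacobi identity at $y$ therefore gives
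$$[[\alpha,\alpha'],\gamma]+[[\alpha',\gamma],\alpha]+[[\gamma,\alpha],\alpha']=0\qquad(\alpha,\alpha',\gamma\in E).\tag{4}$$

The $\mathfrak s$-component of $[\alpha,\alpha']$ is $d_{G_0}\beta(\alpha,\alpha')$. By (2), this is the coefficient of $s\tau$ in $\det\big((G_0+sG+\tau\omega)(a_i,b_j)\big)$. Rows and columns indexed by $U'$ vanish at $s=\tau=0$. This gives two rules.

**(I)** The $\mathfrak s$-component is zero if $\alpha$ or $\alpha'$ is a monomial with at least three factors in $U'$.

**(II)** For $a,b,a',b'\in U'$, the $\mathfrak s$-component of $[u\wedge a\wedge b,\ u\wedge a'\wedge b']$ is
$$\Delta\big(\omega(a,a')G(b,b')+\omega(b,b')G(a,a')-\omega(a,b')G(b,a')-\omega(b,a')G(a,b')\big).$$

Finally, $[\ ,\ ]$ is equivariant under the stabilizer of $G_0$ in $Sp(W)$. This group contains $-1$, which gives a third rule.

**(III)** $[E,E]\subset(\mathfrak s\oplus E\oplus F_0)\otimes R$, and the $E$-component vanishes when $d$ is odd.

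### 4.3 Proof of Proposition 5 for $d=2m-1$

Suppose $F=0$. Take $U=\langle f_2\rangle\oplus W_3\oplus\dots\oplus W_m$, with $R=\mathbb C[[t]]$ and $G_0|_U=t\cdot\mathrm{Id}$. Write $u=u_0\wedge f_2$, and put
$$\alpha_1=u\wedge e_1\wedge f_1,\qquad\alpha_2=u\wedge f_1\wedge e_2,\qquad\alpha_3=u\wedge e_2\wedge e_1.$$
By (II) and (III),
$$[\alpha_1,\alpha_2]=\Delta G(f_1,e_2),\quad[\alpha_2,\alpha_3]=\Delta G(e_2,e_2),\quad[\alpha_3,\alpha_1]=\Delta G(e_2,e_1).$$
By (1), the three terms of (4) are $1$, $2$ and $1$ times $\Delta\,u_0\wedge e_1\wedge f_1\wedge e_2$. Their sum is not zero, a contradiction.

### 4.4 Proof of Proposition 5 for $d\le2m-2$

Suppose $Sp(W)$ acts trivially on $F_0$. We always take $U\subset W_3\oplus\dots\oplus W_m$. Then $Sp(W_{12})$ fixes $G_0$, where $W_{12}=W_1\oplus W_2$. Put
$$\alpha=u\wedge e_1\wedge e_2,\qquad\alpha'=u\wedge e_1\wedge f_2.$$
The element $[\alpha,\alpha']$ has weight $2\varepsilon_1$ for $Sp(W_{12})$. All weights of $E\oplus F_0$ have coordinates in $\{0,\pm1\}$. So (II) gives $[\alpha,\alpha']=\Delta G(e_1,e_1)$, and (4) becomes
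$$\Delta\,G(e_1,e_1)\cdot\gamma=[[\alpha,\gamma],\alpha']-[[\alpha',\gamma],\alpha].\tag{5}$$
The operator $G(e_1,e_1)$ sends $f_1$ to $2e_1$ and kills the other basis vectors. So the left side of (5) is nonzero for any monomial $\gamma$ that contains $f_1$ but not $e_1$.

**Case 1: $d$ odd.** Take $G_0|_U=t\cdot\mathrm{Id}$ and $\gamma=u_0\wedge f_1\wedge e_2\wedge f_2$, where $u_0$ consists of $d-3$ factors of $u$.

By (I) and (III), $[\alpha,\gamma]$ and $[\alpha',\gamma]$ lie in $F_0\otimes R$. Their $Sp(W_{12})$-weights are $\pm\varepsilon_2$, so both vanish. This contradicts (5).

**Case 2: $d$ even and $d\le m$.** Take $U=\langle e_3,\dots,e_d\rangle$, with $R=\mathbb C[[t_3,\dots,t_d]]$ and $G_0|_U=\operatorname{diag}(t_3,\dots,t_d)$. Put
$$\gamma=f_1\wedge e_2\wedge f_3\wedge\dots\wedge f_d.$$
By (I), $[\alpha,\gamma]$ and $[\alpha',\gamma]$ lie in $(E\oplus F_0)\otimes R$.

Now use the full torus. The variable $t_i$ is the value at $y$ of the coordinate $G(e_i,e_i)$, which has weight $2\varepsilon_i$. All other coordinates of a weight basis vanish at $y$. Hence the coefficients of $\prod t_i^{l_i}$ in $[\alpha,\gamma]$ and in $[\alpha',\gamma]$ have respective weights
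$$2\varepsilon_2-2\sum l_i\varepsilon_i\qquad\text{and}\qquad-2\sum l_i\varepsilon_i.$$
So $[\alpha,\gamma]=0$, and $[\alpha',\gamma]$ equals its constant term $d_0\{\alpha',\gamma\}$.

Since $\beta\in\mathfrak m^2$, and the linear parts of elements of $I$ lie in $F$, the map $d_0\{\ ,\ \}$ is an invariant alternating map $E\times E\to F_0$. For even $d$, the module $E$ is a multiplicity-free sum of irreducibles whose invariant forms are symmetric. The map is therefore zero. Again (5) is contradicted.

**Case 3: $d$ even and $d\ge m+1$.** Since $(m,d)\ne(3,4)$, we have $m\ge4$ and $d\ge6$. Take $R=\mathbb C[[t]]$ and $U=W_3\oplus\dots\oplus W_{d/2}\oplus W_m$. Let the only nonzero entries of $G_0$, up to symmetry, be
$$G_0(e_j,f_j)=t\quad(3\le j\le d/2),\qquad G_0(e_m,e_m)=t,\qquad G_0(f_m,f_m)=t^2.$$
Then $\Delta=\pm t^{d-1}$ has odd order. The diagonal torus $T$ of the planes $W_3,\dots,W_{m-1}$ fixes $G_0$.

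Put $r=2m-d$ if $d\ge m+2$, and $r=m-3$ if $d=m+1$. In both cases $r$ is even and $2\le r\le m-2$. Let $Q\subset E$ be spanned by the monomials that have $T$-weight $\varepsilon_3+\dots+\varepsilon_{r+1}$ and an odd number of factors in $W_{12}$. Since $\Lambda^3W_{12}\cong W_{12}$, we have $Q\cong W_{12}\otimes\mathbb C^s$ as an $Sp(W_{12})$-module.

To find $s$, count the monomials in $Q$ of $Sp(W_{12})$-weight $\varepsilon_1$. Such a monomial has the $r$ unpaired factors $e_1,e_3,\dots,e_{r+1}$. Since $d-r$ is even, it contains both or neither of $e_m,f_m$. So its remaining factors are pairs $e_j\wedge f_j$ from the other $m-r$ planes, and
$$s=\binom{m-r}{(d-r)/2}=\begin{cases}1,&d\ge m+2,\\3,&d=m+1.\end{cases}$$

No monomial of $Q$ contains $f_3\in U$, so each has at least three factors in $U'$. By (I) and equivariance, for $\eta\in\Lambda_0^2W_{12}$ the operator $\rho(\eta)=[u\wedge\eta,\cdot\,]$ maps $Q$ into $Q\otimes R$.

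The module $\Lambda^2_0W_{12}$ occurs exactly once in $\operatorname{End}W_{12}$, through
$$\widehat{a\wedge b}\,(v)=\omega(a,v)b-\omega(b,v)a.$$
Hence $\rho(\eta)=\hat\eta\otimes C$ for a single $s\times s$ matrix $C$ over $R$.

The right side of (5) is the commutator of $\rho(e_1\wedge e_2)$ and $\rho(e_1\wedge f_2)$, applied to $\gamma$. The commutator of $\widehat{e_1\wedge e_2}$ and $\widehat{e_1\wedge f_2}$ sends $f_1$ to $-2e_1$. So (5) gives $C^2=-\Delta\cdot\mathrm{Id}$, and therefore
$$(\det C)^2=\pm t^{s(d-1)}.$$
The exponent is odd, which is impossible. ∎

## 5. Constructions

In both constructions, $\mathfrak s$ brackets with the other generators by its natural action, and the remaining brackets are $\mathfrak s$-equivariant. So the Jacobi identity is automatic when one argument lies in $\mathfrak s$.

### 5.1 Odd $d$: Theorem 2 and the upper bound in Theorem 1(d)

Let $d=2k+1$. Take independent variables $G=G^T$, $w\in\mathbb R^{2m}$ and $z_1,\dots,z_k$. Put
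$$\Gamma=(\Omega+tG)^{-1},\qquad\chi=\det(1+t\Omega^{-1}G),\qquad z=1+z_1t^2+\dots+z_kt^{2k}.$$
Declare the $z_j$ central, and set
$$\{G_{ab},w_c\}=\Omega_{ac}w_b+\Omega_{bc}w_a,\qquad\{w_a,w_b\}=[t^{2k}]\ z\,\chi^{-1}(\Omega\Gamma\Omega)_{ab},\tag{6}$$
where $[t^{2k}]$ extracts a coefficient. The second bracket is skew, since $\Gamma(-t)=-\Gamma(t)^T$ and $\chi$ is even in $t$.

Up to normalization, this is the Poisson infinitesimal Cherednik algebra of [9, 4], which [11] identifies with a Slodowy slice. What is new here is its realization by $n$-body invariants. We verify everything directly.

**Jacobi identity.** Let $\varphi_a$ be the $a$-th column of $\Omega$. Write $\langle ab\rangle=\varphi_a^T\Gamma\varphi_b$, $\langle aw\rangle=\varphi_a^T\Gamma w$ and $\langle wa\rangle=w^T\Gamma\varphi_a$. Then $(\Omega\Gamma\Omega)_{ab}=-\langle ab\rangle$.

Bracketing with $w_c$ varies $G$ by $\delta G=\varphi_cw^T+w\varphi_c^T$. Using $\delta\Gamma=-t\,\Gamma\,\delta G\,\Gamma$ and $\delta\chi=t\chi\operatorname{tr}(\Gamma\,\delta G)$, we get
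$$\delta\big(-\chi^{-1}\langle ab\rangle\big)=t\chi^{-1}\big(\langle ac\rangle\langle wb\rangle+\langle ab\rangle\langle wc\rangle+\langle aw\rangle\langle cb\rangle+\langle ab\rangle\langle cw\rangle\big).$$
The sum of the first two terms is symmetric in $b,c$. The sum of the last two is symmetric in $a,c$. So the alternating sum over $a,b,c$ vanishes, which is the Jacobi identity.

**Realization.** Let $p\in\mathbb R^d$ be the Hodge dual of $L^{\wedge k}/k!$. For $d=3$ it is the angular momentum vector, up to sign. We have $Lp=0$, and $p\ne0$ exactly when $L$ has rank $2k$. On $P$, the polynomial $\chi=\det(1+tL)$ has degree at most $2k$, with $[t^{2k}]\chi=|p|^2$. Put
$$G=xx^T,\qquad w=xp,\qquad z_j=[t^{2j}]\,\chi^2.$$
The $z_j$ are Casimirs, and the first formula in (6) holds by equivariance. By continuity, it suffices to check the second formula where $p\neq0$. There, let $L^+$ be the inverse of $L$ on $p^\perp$, extended by zero on $p$.

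The invariant $w_b$ commutes with $p$. So $\{w_a,w_b\}$ is the derivative of $w_b$ along the variation $\delta x_c=\Omega_{ac}\,p$. This variation gives $\delta L=px_a^T-x_ap^T$.

Since $Lp=0$, all $\operatorname{tr}L^{2j}$ are stationary under this variation, and hence so is $|p|^2$. Differentiating $Lp=0$ then gives $\delta p=|p|^2L^+x_a$. Therefore
$$\{w_a,w_b\}=|p|^2(\Omega-xL^+x^T)_{ab}.\tag{7}$$

On the other hand, expansion in powers of $t$ shows that
$$\Omega\Gamma\Omega=\Omega-t\,x(1+tL)^{-1}x^T.$$
As $t\to\infty$,
$$t(1+tL)^{-1}=t\,\frac{pp^T}{|p|^2}+L^++O(t^{-1}),\qquad\chi=|p|^2t^{2k}+O(t^{2k-2}).$$
So (7) is the coefficient of $t^{2k}$ in the polynomial $\chi\,(\Omega\Gamma\Omega)_{ab}$. Since $z\chi^{-1}\equiv\chi\pmod{t^{2k+1}}$, it agrees with (6). The map $x\mapsto(G,w,z)$ is thus Poisson.

**Embedding.** Apply $\Lambda^dx$ to the identity $p\wedge L^{\wedge k}/k!=\pm|p|^2\,\mathrm{vol}$. Since $xLx^T=G\Omega^{-1}G$, this gives
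$$|p|^2D=\pm\,w\wedge(G\Omega^{-1}G)^{\wedge k}/k!.$$
Also, $|p|^2$ is a polynomial in $G$. So where $p\ne0$, all basic invariants are smooth functions of $(G,w)$.

For $d=3$ there are $m(2m+1)+2m+1=n(2n-1)$ variables, and (6) reads
$$\{w_a,w_b\}=(G\Omega^{-1}G)_{ab}+\Big(z_1+\tfrac12\operatorname{tr}\big((\Omega^{-1}G)^2\big)\Big)\Omega_{ab}.$$
This proves Theorem 2.

Finally, $w_a=\pm D(a\wedge\varpi^k/k!)$. For $d=2m-1$, the map $a\mapsto a\wedge\varpi^{m-1}$ is an isomorphism $W\to\Lambda^dW$. Then $G$ and $w$ generate $A$, so all of $X$ embeds, in dimension $N+k=N+n-2$. ∎

### 5.2 Four bodies in $\mathbb R^4$: Theorem 1(c)

The form of the following bracket was suggested by truncations of Olshanski's twisted Yangians. No result about them is used.

Take independent matrices $G=G^T$ and $Z=-Z^T$, where the entries of $Z$ span the module $\Lambda^2W$. Write
$$(G\odot Z)_{abcd}=G_{ac}Z_{bd}-G_{ad}Z_{bc}-G_{bc}Z_{ad}+G_{bd}Z_{ac},$$
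and set
$$\{Z_{ab},Z_{cd}\}=-2(G\odot Z)_{abcd}.\tag{8}$$

**Jacobi identity.** For a skew matrix $\xi$, put $Z_\xi=\operatorname{tr}(\xi Z)$. Then
$$\{Z_\xi,Z_\eta\}=-8\operatorname{tr}(\xi G\eta Z)=-4Z_{\xi G\eta-\eta G\xi},\qquad\{G,Z_\zeta\}=2(\Omega\zeta Z-Z\zeta\Omega).$$
In the Jacobi identity for $Z_\xi,Z_\eta,Z_\zeta$, the terms in which $G$ is held fixed cancel, because the product $(\xi,\eta)\mapsto\xi G\eta$ is associative.

The remaining terms are a multiple of the alternating sum of
$$\operatorname{tr}(\xi\Omega\zeta Z\eta Z)-\operatorname{tr}(\zeta\Omega\eta Z\xi Z).$$
By transposition, the first trace is symmetric in $\xi,\zeta$, and the second is symmetric in $\zeta,\eta$. So these terms cancel as well.

**Realization.** Identify $\mathbb R^4$ with the quaternions, and let $J_1,J_2,J_3$ be left multiplication by $i,j,k$. Define $K_{ab}\in\mathbb R^3$ by $K^r_{ab}=x_a\cdot J_rx_b$. The following identities are multilinear, and are checked on the basis $1,i,j,k$:
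$$K_{ab}\cdot K_{cd}=G_{ac}G_{bd}-G_{ad}G_{bc}+D(a\wedge b\wedge c\wedge d),\qquad K_{ab}\times K_{cd}=-(G\odot K)_{abcd}.\tag{9}$$

Put $\ell=\sum_iK_{e_if_i}$. Then $\{\ell_r,x_a\}=J_rx_a$. It follows that $\ell$ commutes with all invariants, and that $\{K^r_{ab},\ell_s\}=-2\sum_t\epsilon_{rst}K^t_{ab}$.

By (9), $Y_{ab}=\ell\cdot K_{ab}$ is invariant. Therefore
$$\begin{aligned}\{Y_{ab},Y_{cd}\}&=\sum_{r,s}\ell_r\ell_s\{K^r_{ab},K^s_{cd}\}+\sum_{r,s}\ell_rK^s_{cd}\{K^r_{ab},\ell_s\}\\&=|\ell|^2(G\odot\Omega)_{abcd}+2\,\ell\cdot(K_{ab}\times K_{cd})\\&=\big(G\odot(|\ell|^2\Omega-2Y)\big)_{abcd}.\end{aligned}$$
The second line uses that $\sum\ell_rJ_r$ is skew with square $-|\ell|^2$. As $|\ell|^2$ is a Casimir, $Z=Y-\frac12|\ell|^2\Omega$ satisfies (8).

Now let $m=3$. Then $\sum_iZ_{e_if_i}=-\frac12|\ell|^2$, so $Y$ is a linear function of $Z$. By (9), $Y_{ab}$ equals $D(a\wedge b\wedge\varpi)$ plus a polynomial in $G$. The map $\wedge\varpi:\Lambda^2W\to\Lambda^4W$ is an isomorphism for $m=3$. So the $21+15$ entries of $G$ and $Z$ generate $A$. This proves (c) and completes the proof of Theorem 1. ∎

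## 6. Proof of Theorem 3

Put $a_{ij}=q_i-q_j$ and $b_{ij}=v_i-v_j$, and write $\rho_{ij}=G(a_{ij},a_{ij})$ and $\nu_{ij}=G(b_{ij},b_{ij})$. With total mass $m_*$, the reduced energy is [5]
$$H(G)=\sum_{i<j}m_im_j\Big(\frac{\nu_{ij}}{2m_*}-\rho_{ij}^{-1/2}\Big).$$
The key observation is that $H$ is increasing for the usual order on quadratic forms.

By Williamson's theorem, each positive definite $G$ is diagonal in some symplectic basis, with $G(e_j,e_j)=G(f_j,f_j)=\mu_j(G)$ in increasing order. The numbers $\pm i\mu_j(G)$ are the eigenvalues of $\Omega^{-1}G$, and hence the nonzero eigenvalues of $L$. Put $h(\mu)=\inf_{\mathcal O_\mu}H$.

**Step 1: monotonicity.** *If $\mu_j(G)\ge\mu_j$ for all $j$, then $H(G)\ge h(\mu)$.* Indeed, lowering the entries of the Williamson form to $\mu$ gives $G'\in\mathcal O_\mu$ with $G'\le G$.

**Step 2: interlacing** (a known inequality, see [3]). *If $W'\subset W$ is a symplectic subspace, then $\mu_j(G|_{W'})\ge\mu_j(G)$ for $j\le\frac12\dim W'$.* Indeed, for $s>0$ the Hermitian form $G+is\omega$ has negative index $\#\{j:\mu_j(G)<s\}$, and restriction cannot increase the negative index.

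Applied to $W'=\langle a_{ij},b_{ij}\rangle$, this gives
$$\rho_{ij}\nu_{ij}\ge\mu_1(G)^2\,(m_i^{-1}+m_j^{-1})^2.$$
So $\rho_{ij}^{-1/2}\le C\nu_{ij}^{1/2}$ whenever $\mu_1(G)$ is bounded away from zero. In that case $H$ is bounded below. Moreover, an upper bound on $H$ bounds every $\nu_{ij}$ above and every $\rho_{ij}$ away from zero.

**Step 3: compactness.** *Any positive definite sequence with $\mu(G_l)\to\mu$ and $\limsup H(G_l)\le h(\mu)$ has a subsequence converging to a minimizer in $\mathcal O_\mu$.*

Pass to a subsequence along which each $\rho_{ij}$ converges in $(0,\infty]$. Write $i\sim j$ if $i=j$ or the limit is finite. By the triangle inequality, this is an equivalence relation. Let $c$ be the number of its classes, which we call clusters. Suppose $c\ge2$.

Let $W_{\rm in}$ be spanned by the $a_{ij},b_{ij}$ with $i\sim j$. Let $W_{\rm out}$ be spanned by the differences of the clusters' centres of mass and the differences of their velocities. These subspaces are $\omega$-orthogonal complements, of dimensions $2(n-c)$ and $2(c-1)$. The kinetic energy is a sum of two nonnegative terms, $T_{\rm in}(G|_{W_{\rm in}})+T_{\rm out}(G|_{W_{\rm out}})$.

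The restrictions $G_l|_{W_{\rm in}}$ are bounded, so we may assume they converge to some $G_{\rm in}$. By Step 2, their determinants are bounded away from zero. Hence $G_{\rm in}$ is positive definite, and $\mu_j(G_{\rm in})\ge\mu_j$ for $j\le n-c$. Dropping $T_{\rm out}$ and passing to the limit gives
$$h_{\rm in}:=T_{\rm in}(G_{\rm in})-\sum_{i<j,\ i\sim j}m_im_j\,\rho_{ij}(G_{\rm in})^{-1/2}\le h(\mu).$$

We now place the clusters at a large finite distance, as is done for three bodies in [2]. Choose a symplectic basis $e'_j,f'_j$ of $W_{\rm out}$, with the $e'_j$ combinations of positions and the $f'_j$ combinations of velocities. Let $G^\lambda$ be the orthogonal sum of $G_{\rm in}$ and the diagonal form with entries $\mu_m\lambda^2$ on the $e'_j$ and $\mu_m\lambda^{-2}$ on the $f'_j$.

The Williamson values of $G^\lambda$ are those of $G_{\rm in}$, together with $c-1$ copies of $\mu_m$. By Step 1, $H(G^\lambda)\ge h(\mu)$.

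But $T_{\rm out}(G^\lambda)=O(\lambda^{-2})$, and $\rho_{ij}(G^\lambda)=O(\lambda^2)$ for $i\not\sim j$. So there are constants $C_1,C_2>0$ such that, for large $\lambda$,
$$H(G^\lambda)\le h_{\rm in}+C_1\lambda^{-2}-C_2\lambda^{-1}<h(\mu).$$
This is a contradiction.

Hence $c=1$, and the subsequence is bounded. Any limit point has determinant $\prod\mu_j^2>0$. It therefore lies in $\mathcal O_\mu$, and it is a minimizer.

**Step 4: conclusion.** By Step 3, the set $\mathcal Z$ of minimizers is nonempty and compact. Its points are critical points of $H$ on a symplectic leaf, so they are equilibria.

Let $\mathcal U$ be any neighbourhood of $\mathcal Z$ with compact closure in the positive definite cone. By Step 3, for small $\eta>0$ the set
$$\{G>0:\ |\mu(G)-\mu|<\eta,\ H(G)<h(\mu)+\eta\}$$
lies in $\mathcal U$. This set is open and contains $\mathcal Z$. It is invariant, because $H$ and $\mu$ are conserved. This proves stability.

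Solutions starting in this set stay in a compact collision-free set, so they exist for all time. For $d\ge2m$, its preimage in $P$ is open and nonempty. ∎
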